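\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\q}{\mathfrak q}
\newcommand{\wt}{\widetilde\theta}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}

\title{A Short Proof of Propagation and Separation\\ for Adaptive Manifold Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adaptive Weights Clustering (AWC) keeps two nearby points together unless a test finds a gap in the data between them. For noisy data near a manifold, Besold and Spokoiny proved that this test leaves homogeneous regions intact and detects gaps of depth of order $\sqrt{\log n/n}$. We give a short, self-contained proof of both statements. It consists of one comparison between a lens and a ball in a tangent plane, followed by binomial tail bounds. It keeps the original constants, improves the error probabilities and makes the assumption on the sample size unnecessary. The same comparison, together with Brunn's theorem on parallel sections, also handles points near the boundary of a cluster. There the original constant turns out to need a correction when successive bandwidths nearly double.
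\end{abstract}

\section{Introduction}

\subsection{Manifold Clustering}

There is no agreed definition of a cluster. One line of work takes the connected components of the superlevel sets of a density. Rates for estimating these were obtained in \cite{CD}, and for data near a submanifold in \cite{BNRSW}. \emph{Adaptive Weights Clustering} (AWC), introduced by Efimov, Adamyan and Spokoiny \cite{EAS}, uses a local criterion instead: two points are separated if there is too little data between them.

Besold and Spokoiny \cite{BS} analysed AWC for data near a $d$-dimensional submanifold of $\R^D$. Their main result is a pair of finite sample guarantees that do not depend on $D$. \emph{Propagation} \cite[Theorem 1]{BS} says that no gap is reported in uniform data. \emph{Separation} \cite[Theorem 2]{BS} says that a true gap is found, at a nearly optimal rate. This paper gives a simpler proof of the pair. We know of no proof other than the one in \cite{BS}.

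\subsection{Submanifolds with positive reach}

Let $B(x,r)$ be the closed Euclidean ball, and let $S^r$ be the set of points within distance $r$ of a set $S$. The \emph{reach} of a closed set $S$ is the supremum of those $r$ for which every point of $S^r$ has a unique nearest point in $S$. We use two standard facts about a compact submanifold $\M$ without boundary and with reach at least $1/\kappa$. For all $y,y'\in\M$,
\begin{align}
\dist(y'-y,\,T_y\M)&\le \tfrac{\kappa}{2}\|y'-y\|^2, \label{eq:federer}\\
\sin\tfrac12\angle(T_y\M,T_{y'}\M)&\le\tfrac\kappa2\|y'-y\|. \label{eq:angle}
\end{align}
Here $T_y\M$ is the linear tangent space and $\angle$ is the largest principal angle. The first fact is \cite[Theorem 4.18]{Federer}. The second holds for $C^2$ submanifolds by \cite[Corollary 3]{BLW}. We write $\mu$ for the $d$-dimensional volume on $\M$, and $|\cdot|$ for the Lebesgue measure in a $d$-dimensional plane.

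\subsection{AWC revisited}

Let $X_1,\dots,X_{n+2}$ be i.i.d.\ with law $\Pb$, where $n\ge2$. AWC runs through bandwidths $h_0<h_1<\dots$ with $h_k\le b\,h_{k-1}$ for some $b\in(1,2)$. Fix a step $k$ and put $r=h_{k-1}$. Consider two sample points $X_i=x_1$ and $X_j=x_2$ with $\|x_1-x_2\|\le h_k$, and put
\[
B_1=B(x_1,r),\qquad B_2=B(x_2,r),\qquad s=\frac{\|x_1-x_2\|}{r},\qquad
\theta=\frac{\Pb(B_1\cap B_2)}{\Pb(B_1\cup B_2)} .
\]
The number $\theta$ is the \emph{gap coefficient}. The \emph{volume coefficient} $q_d(s)$ is the same ratio for the Lebesgue measure and two unit balls in $\R^d$ whose centres are at distance $s$.

Let $N$ be the number of the other $n$ points in $B_1\cup B_2$, and let $\wt$ be the proportion of these that lie in $B_1\cap B_2$. Given an adjustment factor $\Gamma>1$, the \emph{test of no gap} uses
\[
\q=\frac{q_d(s)}{\Gamma},\qquad
T=\begin{cases}\phantom{-}N\,\K(\wt,\q)&\text{if }\wt<\q,\\ -N\,\K(\wt,\q)&\text{if }\wt\ge\q,\end{cases}
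\]
where $\K$ is the Kullback--Leibler divergence of two Bernoulli laws, and $T=0$ if $N=0$. The two points are joined if $T\le\lambda$, for a threshold $\lambda$, and are separated otherwise.

In the algorithm, the balls are replaced by the sets of points joined to $X_i$ and $X_j$ in the previous step. The theorems of \cite{BS} assume that no gap was detected in that step. As in their proofs, we take this to mean that $T$ is computed from the full balls. All our bounds hold for each fixed pair $(x_1,x_2)$, so they imply the versions in \cite{BS}, which average over the pair.

We keep several ideas from \cite{BS}: absorbing the noise into the radii $r\pm2r_\xi$, projecting onto a tangent plane, a Lipschitz bound for the volume of a lens, and Pinsker's inequality. The simplification comes from three changes.
\begin{enumerate}
\item We never estimate the measure of a union of balls. The gap coefficient is an increasing function of Dice's coefficient \cite{Dice}, which compares the lens $B_1\cap B_2$ with the two balls. One lemma then serves the uniform, gap and boundary cases.
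\item Noise and curvature are merged into a single error $\delta$ before any volume is estimated. This replaces the chain of auxiliary quotients and incomplete beta functions in the proof of \cite[Proposition 2]{BS}.
\item We bound $\sqrt T$ directly, conditionally on $N$. Separation then takes one line from two tail bounds, and no result of \cite{EAS} is needed.
\end{enumerate}
We also treat the boundary case \cite[Theorem 3]{BS}, which is not needed for the main result. There \cite{BS} slice the two balls by parallel hyperplanes and differentiate formulas for spherical caps. We use the same slices, but one application of Brunn's theorem replaces the computation.

Two points in \cite{BS} need care. The gap condition must be read as it is used in their proof (Remark~\ref{rmk:gap}). The boundary constant is incorrect for $b$ very close to $2$; we prove a corrected version, which contains the original one when the parameter $b'$ below is at most $1.9$ (Remark~\ref{rmk:boundary}).

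Section~\ref{sec:results} states the results and Section~\ref{sec:proofs} contains the proofs.

\section{Theoretical results}\label{sec:results}

\subsection{Inequalities for the gap coefficient}

The following is the model A$(r,r)$ of \cite{BS}.

\medskip\noindent\textbf{Assumptions A$(r)$:}
\begin{itemize}
\item $\M\subset\R^D$ is a compact, connected, $d$-dimensional $C^2$ submanifold without boundary, with reach at least $1/\kappa$, where $\kappa>0$.
\item $\Pb$ is the law of $X+\xi$, where $X$ has density $f$ with respect to $\mu$ and $\|\xi\|\le r_\xi$. The noise may depend on $X$.
\item $r_\xi\le r/\max\{20,5d\}$ and $\kappa r\le 1/\max\{120,\sqrt{720d}\}$.
\item $b>1$ and $b\,(1+360\kappa^2r^2)(1+5r_\xi/r)\le b'<2$.
\end{itemize}
Put $\gamma=\sqrt{1-b'^2/4}$ and
\[
\varepsilon_\M=\frac{9600(d+1)\kappa^2r^2}{\gamma^{d+1}},\qquad
\varepsilon_\xi=\frac{80(d+1)\,r_\xi/r}{\gamma^{d+1}},\qquad
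\Gamma_0=1+\varepsilon_\M+\varepsilon_\xi .
\]
We allow any adjustment factor $\Gamma\ge\Gamma_0$. The choice in \cite{BS} is $\Gamma=(1+\varepsilon_\M)(1+\varepsilon_\xi)$. From now on, $x_1,x_2\in\M^{r_\xi}$ are points at distance at most $br$.

\begin{prop}\label{prop:uniform}
Suppose that A$(r)$ holds and that $f$ is constant. Then $\Gamma_0^{-1}\le\theta/q_d(s)\le\Gamma_0$.
\end{prop}

\subsection{Propagation in the uniform case}

\begin{thm}\label{thm:prop}
In uniform data a gap is rarely reported. Precisely, suppose that A$(r)$ holds, that $f$ is constant and that $\Gamma\ge\Gamma_0$. Then for every $\lambda\ge0$ and every sample size,
\[
\Pr(T>\lambda\mid X_i=x_1,\ X_j=x_2)\le e^{-\lambda}.
\]
\end{thm}

For $\lambda=C\log n$ the bound is $n^{-C}$. The bound in \cite[Theorem 1]{BS} is $2n^{-C}$.

\subsection{Separation in the gap case}

\noindent\textbf{Assumptions B$(r)$:}
\begin{itemize}
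\item A$(r)$ holds, and the clusters $\C_1,\C_2,\dots$ are finitely many subsets of $\M$ at mutual distance at least $r+2r_\xi$.
\item The clusters are thick. There is $f_0>0$ such that, for every $p$ in a cluster and every $r'\in[r-2r_\xi,r+2r_\xi]$,
\[
\int_{B(p,r')}f\,d\mu\ \ge\ f_0\,\mu\big(B(p,r')\big).
\]
\item The gap has depth $\epsilon$. For the same $r'$, and for $p_1,p_2$ in different clusters with $\|p_1-p_2\|\le br+2r_\xi$,
\[
\int_{B(p_1,r')\cap B(p_2,r')}f\,d\mu\ \le\ (1-\epsilon)f_0\,\mu\big(B(p_1,r')\cap B(p_2,r')\big).
\]
\item Let $m_0$ be $f_0$ times the volume of a $d$-dimensional ball of radius $7r/8$. For some $\alpha>0$,
\[
\max\left\{7(\Gamma-1),\ \sqrt{\frac{2\alpha\log n}{m_0\,q_d(b)^2\,n}}\right\}\le\epsilon<1 .
\]
\end{itemize}

\begin{thm}\label{thm:sep}
A gap between two clusters is found with high probability. Precisely, suppose that B$(r)$ holds, that $\Gamma\ge\Gamma_0$, and that $x_1\in\C_l^{r_\xi}$ and $x_2\in\C_{l'}^{r_\xi}$ with $l\ne l'$. Then for every $\beta\in(0,\alpha)$,
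\[
\Pr\Big(T>(\sqrt\alpha-\sqrt\beta)^2\log n\ \Big|\ X_i=x_1,\ X_j=x_2\Big)\ge1-2n^{-\beta}.
\]
\end{thm}

For $\Gamma=(1+\varepsilon_\M)(1+\varepsilon_\xi)$, our condition on $\epsilon$ is exactly that of \cite[Theorem 2]{BS}, where $m_0$ is called $z_k$. That theorem has the bound $1-3n^{-\beta}$. It also assumes $n/\log n\ge2\beta/m_0^2$, which we do not need.

\begin{rmk}\label{rmk:gap}
In \cite{BS} the gap condition is written for $\|p_1-p_2\|\le br$. Their proof applies it to cluster points within $r_\xi$ of $x_1$ and $x_2$, and these can be $br+2r_\xi$ apart. The larger range is necessary. Take $f$ constant, a small $r_\xi>0$, and two clusters at distance $br+r_\xi$. The shorter condition is then empty, noisy points from the two clusters can still be within $br$, and by Theorem~\ref{thm:prop} they are not separated. Our proof uses the condition for one choice of $p_1,p_2$ only. So under the literal wording it still covers every pair $x_1,x_2$ for which these points can be chosen within $br$ of each other.
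\end{rmk}

\subsection{Boundary case}

Near the boundary of a cluster, part of each ball is lost. The lens loses proportionally less, because it is more \emph{peaked} than a ball, in the sense of Birnbaum \cite{Birnbaum}.

\begin{lem}\label{lem:peak}
Let $c,v\in\R^d$ with $\|c\|<1$ and $\|v\|=1$. Let $\Phi$ and $\Psi$ be the distribution functions of $\langle v,Z\rangle$ for $Z$ uniform on the ball $B(0,1)$ and on the lens $B(c,1)\cap B(-c,1)$, respectively.
\begin{enumerate}
\item[(i)] On $[0,\infty)$, the function $\Phi$ is concave and $\Psi\ge\Phi$.
\item[(ii)] Put $\gamma_c=\sqrt{1-\|c\|^2}$. If $\tau\ge|\langle v,c\rangle|$ and $0\le\eta\le\frac13$, then
$\Psi\big(\tau-\frac{\eta\gamma_c}{2\sqrt d}\big)\ge(1-\eta)\Phi(\tau)$.
\end{enumerate}
\end{lem}

Part (i) gives the half-space inequality \cite[Lemma 1]{BS} for two congruent balls. Indeed, a half-space $\{\langle v,z\rangle\le\tau\}$ containing $\pm c$ keeps the fractions $\Phi(\tau\mp\langle v,c\rangle)$ of the two balls. Their mean is at most $\Phi(\tau)\le\Psi(\tau)$, which is the fraction kept of the lens. Part (ii) allows the boundary to be curved.

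\medskip\noindent\textbf{Assumptions C$(r)$:}
\begin{itemize}
\item A$(r)$ holds, and the clusters $\C_l\subset\M$ are at mutual distance at least $r+2r_\xi$.
\item $f=c_0>0$ on the clusters, and $f\le c_0$ almost everywhere.
\item For each $l$ and each $t\in(0,c_0)$, the set $\{f>t\}$ agrees inside $\C_l^{r+2r_\xi}$ with a compact $d$-dimensional submanifold $S\subset\M$ whose boundary is empty or has reach at least $1/\kappa'$.
\item $\varepsilon_\partial:=40\,\kappa' r\sqrt d/\gamma\le1$.
\end{itemize}
The third item is our reading of the condition on superlevel sets in \cite{BS}.

\begin{thm}\label{thm:boundary}
Propagation holds up to the boundary of a homogeneous cluster. Precisely, suppose that C$(r)$ holds, that $\Gamma\ge\Gamma_0(1+\varepsilon_\partial)$, and that $x_1,x_2\in\C_l^{r_\xi}$. Then $\theta\ge\q$, and the bound of Theorem~\ref{thm:prop} holds.
\end{thm}

\begin{cor}\label{cor:both}
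Suppose that B$(r)$ and C$(r)$ hold for the same clusters, that $\Gamma\ge\Gamma_0(1+\varepsilon_\partial)$, and that $\lambda=\frac\alpha4\log n$. With probability at least $1-3n^{2-\alpha/4}$, any two sample points in $\bigcup_l\C_l^{r_\xi}$ at distance at most $h_k$ are joined if and only if they lie in the same set $\C_l^{r_\xi}$.
\end{cor}

\begin{rmk}\label{rmk:boundary}
Theorem 3 and Corollary 3 of \cite{BS} have $132\kappa'r\sqrt{d+1}$ in place of $\varepsilon_\partial$, and larger constants in $\varepsilon_\M$ and $\varepsilon_\xi$. If $b'\le1.9$ then $40/\gamma<132$, so our statements contain theirs. For $b'>1.9$ we claim only the version above.

Some dependence on $b'$ is unavoidable. Take $d=2$, $r=1$, $r_\xi=0$ and $\kappa'=1/300$. Let $\M$ have very large reach and contain a large flat region. Let $f$ vanish on an open disc of radius $300$ in this region and be constant elsewhere. Consider two points on the boundary circle at distance $s$. Their midpoint lies at depth at least $s^2/2400$ inside the disc, and their lens lies within $\sqrt{1-s^2/4}$ of the midpoint. For $s$ close to $2$ the lens is inside the disc. If $s<b<b'<2$, it follows that $\theta=0$ for a set of pairs of positive probability. For these pairs $T$ grows linearly in $n$, contrary to \cite[Theorem 3]{BS}.
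\end{rmk}

\section{Proofs}\label{sec:proofs}

By scaling we may take $r=1$. Put
\[
\rho=r_\xi,\qquad L=(1-100\kappa^2)^{-1/2},\qquad R_+=1+2\rho,\qquad R_-=\frac{1-2\rho}{L},\qquad \delta=5\rho+130\kappa^2 .
\]
Assumptions A$(1)$ give $L^2\le1+101\kappa^2\le1.01$ and $R_-\ge0.896$. They also give
\begin{equation}\label{eq:delta}
\frac{LR_+}{R_-}\le(1+101\kappa^2)(1+5\rho)\le1+\delta,\qquad b(1+\delta)\le b',\qquad d\delta\le\frac54 .
\end{equation}

\subsection{Propagation and separation}

The first lemma is standard; versions appear in \cite{ALZ} and \cite[Lemma 4]{BS}. We prove it in order to have explicit constants.

\begin{lem}\label{lem:chart}
Let $o\in\M$, let $W=\M\cap B(o,5)$, and let $\pi$ be the orthogonal projection onto $\T=o+T_o\M$. Then $\pi|_W$ is injective with an $L$-Lipschitz inverse, and $\pi(W)$ contains $\Delta=\T\cap B(o,5/L)$. In particular, $|\pi(A)|\le\mu(A)\le L^d|\pi(A)|$ for all Borel sets $A\subset W$.
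\end{lem}

\begin{proof}
Let $y,y'\in W$. By \eqref{eq:federer}, the vector $y'-y$ is within $5\kappa\|y'-y\|$ of $T_y\M$. By \eqref{eq:angle}, every unit vector of $T_y\M$ is within $5\kappa$ of $T_o\M$. So the component of $y'-y$ normal to $\T$ has length at most $10\kappa\|y'-y\|$, and Pythagoras gives $\|\pi y'-\pi y\|\ge\|y'-y\|/L$.

Thus $\pi|_\M$ is a local diffeomorphism at the points of $W$ with $\|y-o\|<5$, and it maps the other points of $W$ outside the interior of $\Delta$. The compact set $\pi(W)$ therefore meets this interior in a nonempty, relatively open and closed set, and so contains $\Delta$. Finally, a $C$-Lipschitz map multiplies $d$-dimensional Hausdorff measure by at most $C^d$.
\end{proof}

Choose $p_1,p_2\in\M$ with $\|p_i-x_i\|\le\rho$. If $x_i\in\C_l^\rho$, choose $p_i\in\C_l$. Put $A_i^\pm=\M\cap B(p_i,1\pm2\rho)$. Then
\begin{equation}\label{eq:noise}
X\in A_i^-\ \Longrightarrow\ X+\xi\in B_i\ \Longrightarrow\ X\in A_i^+ .
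\end{equation}
We apply Lemma~\ref{lem:chart} at a point $o$ with $\|o-p_1\|\le1$; in this subsection $o=p_1$. Since $\|p_1-p_2\|\le b+2\rho<2$, the balls $B(p_i,R_+)$ lie in $B(o,4.1)\subset B(o,5/L)$. Hence the flat balls $D_i^\pm=\T\cap B(\pi p_i,R_\pm)$ satisfy
\begin{equation}\label{eq:sandwich}
D_i^-\subset\pi(A_i^-),\qquad \pi(A_i^+)\subset D_i^+ .
\end{equation}
Write $V_\pm=|D_i^\pm|$ and $I^\pm=D_1^\pm\cap D_2^\pm$.

By Cavalieri's principle, two $d$-dimensional balls of radius $R$ whose centres are $2tR$ apart share the fraction $F(t)/F(0)$ of their volume, where
\[
F(t)=\int_t^1(1-y^2)^{(d-1)/2}\,dy .
\]
Put $a=s/2$, $u=F(a)/F(0)$ and $\Lambda=(1+\Gamma_0)/2$. The next lemma is the only volume estimate needed for Theorems~\ref{thm:prop} and~\ref{thm:sep}.

\begin{lem}\label{lem:lens}
We have $\displaystyle\frac{|I^-|}{L^dV_+}\ge\frac u\Lambda$ and $\displaystyle\frac{L^d|I^+|}{V_-}\le\Lambda u$.
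\end{lem}

\begin{proof}
Let $a'=\|\pi p_1-\pi p_2\|/2$, so that $(a-\rho)/L\le a'\le a+\rho$. From $a\le b/2<1$ and \eqref{eq:delta} we get
\begin{equation}\label{eq:centres}
\frac{a'}{R_-}\le\frac b2\,\frac{R_+}{R_-}\le\frac{b'}2,\qquad
\frac{a'}{R_-}-a\le\frac{1+\rho}{R_-}-1\le\delta,\qquad
a-\frac{a'}{R_+}\le1-\frac{1-\rho}{LR_+}\le\delta .
\end{equation}
The function $F$ is decreasing and $1$-Lipschitz. Inserting a factor $y$ under the integral shows that $F(t)\ge\gamma^{d+1}/(d+1)$ for $t\le b'/2$. With $Y=(d+1)\delta/\gamma^{d+1}$, the inequalities \eqref{eq:centres} therefore give
\[
F(a)\le(1+Y)F(a'/R_-),\qquad F(a'/R_+)\le(1+Y)F(a).
\]
The two quotients in the lemma equal
\[
\Big(\frac{LR_+}{R_-}\Big)^{-d}\frac{F(a'/R_-)}{F(0)}\qquad\text{and}\qquad
\Big(\frac{LR_+}{R_-}\Big)^{d}\frac{F(a'/R_+)}{F(0)} .
\]
So it suffices to check that $(1+\delta)^d(1+Y)\le\Lambda$. Since $e^t\le1+2t$ on $[0,\frac54]$ and $d\delta\le\min\{\frac54,Y\}$,
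\[
(1+\delta)^d(1+Y)\le(1+2d\delta)(1+Y)\le1+6Y\le1+\tfrac12(\varepsilon_\M+\varepsilon_\xi)=\Lambda .\qedhere
\]
\end{proof}

Now let $\sigma$ be Dice's coefficient of the two balls, and let $J(t)=t/(2-t)$. By inclusion--exclusion,
\[
\sigma=\frac{2\,\Pb(B_1\cap B_2)}{\Pb(B_1)+\Pb(B_2)},\qquad \theta=J(\sigma),\qquad q_d(s)=J(u).
\]
For $\sigma_1,\sigma_2\in[0,1]$ with $\sigma_1=t\sigma_2$, we have the identity $J(\sigma_1)=\big(t+(t-1)J(\sigma_1)\big)J(\sigma_2)$. Since $0\le J\le1$ on $[0,1]$, it follows that
\begin{equation}\label{eq:J}
\sigma_1\le t\sigma_2\quad\Longrightarrow\quad J(\sigma_1)\le\max\{t,2t-1\}\,J(\sigma_2).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
By \eqref{eq:noise}, \eqref{eq:sandwich} and Lemma~\ref{lem:chart},
\[
fV_-\le\Pb(B_i)\le fL^dV_+,\qquad f|I^-|\le\Pb(B_1\cap B_2)\le fL^d|I^+| .
\]
Lemma~\ref{lem:lens} gives $u/\Lambda\le\sigma\le\Lambda u$. Now apply \eqref{eq:J} and $2\Lambda-1=\Gamma_0$.
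\end{proof}

We use the classical binomial tail bounds \cite[Theorem 1]{Hoeffding}. If $H$ is binomial with parameters $N$ and $p$, then for $0\le t\le p$ and $y>0$,
\[
\Pr(H\le Nt)\le e^{-N\K(t,p)},\qquad \Pr(H\le Np/2)\le e^{-Np/8},\qquad \Pr(H\ge Np+Ny)\le e^{-2Ny^2}.
\]
The second bound is a special case of the first. We also use Pinsker's inequality $\K(t,p)\ge2(t-p)^2$. All probabilities below are conditional on $X_i=x_1$ and $X_j=x_2$. Then $N$ is binomial with parameters $n$ and $\Pb(B_1\cup B_2)$. Given $N$, the count $N\wt$ is binomial with parameters $N$ and $\theta$.

\begin{proof}[Proof of Theorem \ref{thm:prop}]
Proposition~\ref{prop:uniform} gives $\theta\ge\q$. Condition on $N$, and let $t$ be the largest value of $\wt$ for which $T>\lambda$. If there is none, there is nothing to prove. Otherwise $t<\q\le\theta$, and
\[
\Pr(T>\lambda\mid N)\le\Pr(\wt\le t\mid N)\le e^{-N\K(t,\theta)}\le e^{-N\K(t,\q)}\le e^{-\lambda}.\qedhere
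\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
By \eqref{eq:noise}, \eqref{eq:sandwich} and Lemma~\ref{lem:chart}, the thickness and gap conditions give
\[
\Pb(B_i)\ge f_0V_-\ge m_0,\qquad \Pb(B_1\cap B_2)\le(1-\epsilon)f_0L^d|I^+| .
\]
So $\sigma\le(1-\epsilon)\Lambda u$ by Lemma~\ref{lem:lens}, and $\theta\le(1-\epsilon)\Gamma_0\,q_d(s)$ by \eqref{eq:J}. Since $\Gamma_0\le\Gamma\le1+\epsilon/7$,
\[
\q-\theta\ \ge\ \Big[\big(1-\tfrac\epsilon7\big)-\big(1-\tfrac{6\epsilon}7\big)\Big]q_d(s)\ \ge\ \frac{\epsilon\,q_d(b)}{\sqrt2}.
\]
The integrand of $F$ is nonincreasing, so $F(\frac12)\le\frac12F(0)$ and $q_d(b)\le J(\frac12)=\frac13$. The condition on $\epsilon$ therefore forces $nm_0\ge18\alpha\log n$. By the tail bounds, the second one applied conditionally on $N$, each of the events
\[
N\ge\frac{nm_0}{2},\qquad \sqrt{2N}\,(\wt-\theta)<\sqrt{\beta\log n}
\]
fails with probability at most $n^{-\beta}$. When both hold,
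\[
\sqrt{2N}\,(\q-\wt)\ >\ \sqrt{\frac{nm_0}{2}}\;\epsilon\,q_d(b)-\sqrt{\beta\log n}\ \ge\ (\sqrt\alpha-\sqrt\beta)\sqrt{\log n}.
\]
In particular $\wt<\q$, and Pinsker's inequality gives $T\ge2N(\q-\wt)^2$. The claim follows.
\end{proof}

This completes the proof of the main result.

\subsection{Boundary case}

We use the following consequence of Brunn's theorem, which is also a special case of Anderson's inequality \cite{Anderson}. If a compact convex set is symmetric about the origin, then the volume of its section by the hyperplane $\langle v,\cdot\rangle=t$ is even in $t$ and nonincreasing in $|t|$.

\begin{proof}[Proof of Lemma \ref{lem:peak}]
Write $c_v=\langle v,c\rangle$. The lens is $I=\{z:\|z\|^2+2|\langle c,z\rangle|\le\gamma_c^2\}$. The densities $\varphi$ and $\psi$ of $\Phi$ and $\Psi$ are even and nonincreasing in $|t|$. In particular, $\Phi$ is concave on $[0,\infty)$.

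(i) Write the points of the unit ball at height $t$ as $tv+Ry$, where $R=\sqrt{1-t^2}$, $y\perp v$ and $\|y\|\le1$. Such a point lies in $I$ exactly when $(y,c_vt/R)$ lies in
\[
Q_R=\big\{(y,\zeta)\in v^\perp\times\R:\ 2|\langle c,y\rangle+\zeta|\le R(1-\|y\|^2)-\|c\|^2/R\big\}.
\]
So $\psi(t)/\varphi(t)$ is proportional to the volume of the section of $Q_R$ at $\zeta=c_vt/R$. The set $Q_R$ is compact, convex and symmetric. As $t$ increases in $[0,1)$, the set shrinks and $|\zeta|$ does not decrease. Hence $\psi/\varphi$ is nonincreasing on $[0,1)$. Both densities have mass $\frac12$ there, so $\Psi\ge\Phi$ on $[0,\infty)$.

(ii) Put $\nu=(t^2+2|c_vt|)/\gamma_c^2$. If $\nu\le1$, then $I$ contains $tv+(1-\nu)(I\cap v^\perp)$, so $\psi(t)\ge(1-\nu)^{d-1}\psi(0)$. Hence $\psi(t)\ge(1-d\nu)\psi(0)$ for all $t$. Integrating over $|t|\le\gamma_c/\sqrt d$ gives
\[
1\ge\psi(0)\Big(\frac{4\gamma_c}{3\sqrt d}-2|c_v|\Big).
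\]
So $\psi\le\sqrt d/\gamma_c$ whenever $|c_v|\le\gamma_c/(6\sqrt d)$. The case $c=0$ shows that $\varphi\le\sqrt d\le\sqrt d/\gamma_c$.

Let $h=\eta\gamma_c/(2\sqrt d)$. If $\tau\ge h$, then $\Psi(\tau-h)\ge\Phi(\tau-h)\ge\Phi(\tau)-\eta/2$. If $\tau<h$, then $|c_v|\le\gamma_c/(6\sqrt d)$, and so $\Psi(\tau-h)\ge\Psi(\tau)-\eta/2\ge\Phi(\tau)-\eta/2$. In both cases the claim follows from $\Phi(\tau)\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
Put $\eta=\varepsilon_\partial/3$. As in \cite{BS}, we reduce to the superlevel sets of $f$. We show that each set $S$ from C$(1)$ for the cluster $\C_l$ satisfies
\begin{equation}\label{eq:level}
\mu(S\cap A_1^-\cap A_2^-)\ \ge\ (1-\eta)\,\frac u\Lambda\cdot\frac{\mu(S\cap A_1^+)+\mu(S\cap A_2^+)}2 .
\end{equation}
Integrating over the levels $t\in(0,c_0)$ and using \eqref{eq:noise} then gives $\sigma\ge(1-\eta)u/\Lambda$. By \eqref{eq:J},
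\[
q_d(s)\le\Big(\frac{2\Lambda}{1-\eta}-1\Big)\theta\le\Gamma_0\,\frac{1+\eta}{1-\eta}\,\theta\le\Gamma_0(1+\varepsilon_\partial)\,\theta .
\]
So $\theta\ge\q$, which is all that the proof of Theorem~\ref{thm:prop} uses.

It remains to prove \eqref{eq:level}. Note that $p_1,p_2\in S$. Suppose first that $\partial S$ misses $B(p_1,1)$, and take $o=p_1$. The preimage of $D_1^-$ in $W$ is connected, contains $p_1$ and misses $\partial S$, so it lies in $S$. The left side of \eqref{eq:level} is then at least $|I^-|$, and Lemma~\ref{lem:lens} gives the claim.

Otherwise let $o$ be a point of $\partial S$ nearest to $p_1$, and let $v\in T_o\M$ be the outer unit normal of $S$ at $o$. Write the points of $\T$ as $z=o+z'+z_vv$ with $z'\in T_o\partial S$. Since $p_1-o$ is orthogonal to $T_o\partial S$, the point $\pi p_1$ has $z'=0$. Hence $\|z'\|\le1$ on $D_1^-$, and $\|z'\|\le3.1$ on $D_1^+\cup D_2^+$.

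By \eqref{eq:federer} for $\partial S$ and Lemma~\ref{lem:chart}, every $z\in\pi(\partial S\cap W)$ satisfies $|z_v|\le\frac12\kappa'L^2(\|z'\|^2+z_v^2)$. As $|z_v|\le5$ and $\kappa'\le1/40$, this implies $|z_v|\le0.55\kappa'\|z'\|^2$. So the two convex sets
\[
\{z\in\Delta:\ \pm z_v>0.55\kappa'\|z'\|^2\}
\]
miss $\pi(\partial S\cap W)$. They contain $o\pm tv$ for small $t>0$. By connectedness, the upper one misses $\pi(S\cap W)$ and the lower one is contained in it. Thus
\[
\pi(S\cap A_i^+)\subset D_i^+\cap\{z_v\le5.3\kappa'\},\qquad
I^-\cap\{z_v\le-0.6\kappa'\}\subset\pi(S\cap A_1^-\cap A_2^-).
\]
Put
\[
\tau_i=\frac{5.3\kappa'-(\pi p_i)_v}{R_-},\qquad \tau=\frac{\tau_1+\tau_2}2,\qquad c=\frac{\pi p_1-\pi p_2}{2R_-}.
\]
Since $p_i\in S$, we have $\tau_i\ge0$, and therefore $\tau\ge|\langle v,c\rangle|$. By \eqref{eq:centres} we have $\gamma_c\ge\gamma$, and therefore $5.9\kappa'/R_-\le\frac{20}3\kappa'\le\eta\gamma_c/(2\sqrt d)$. Lemmas~\ref{lem:peak} and~\ref{lem:chart} now give
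\begin{align*}
\mu(S\cap A_1^-\cap A_2^-)&\ge|I^-|\,\Psi(\tau-5.9\kappa'/R_-)\ge(1-\eta)\,|I^-|\,\Phi(\tau),\\
\tfrac12\textstyle\sum_i\mu(S\cap A_i^+)&\le L^dV_+\cdot\tfrac12\textstyle\sum_i\Phi(\tau_iR_-/R_+)\le L^dV_+\,\Phi(\tau).
\end{align*}
Together with Lemma~\ref{lem:lens}, this proves \eqref{eq:level}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:both}]
By Theorem~\ref{thm:boundary}, and by Theorem~\ref{thm:sep} with $\beta=\alpha/4$, each pair is decided wrongly with probability at most $2n^{-\alpha/4}$. There are $\binom{n+2}2\le\frac32n^2$ pairs.
\end{proof}

\end{document}
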